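\documentclass[aps,pra,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm}

\begin{document}

\title{High-Order Multi-Body Interactions from Few Internal States}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that lattice bosons with $k$ internal states and two-body forces can have a pure $M$-body on-site repulsion of any order $M\le 2^k$, whereas the known spin-frustration scheme reaches $M=k+1$. This holds in the limit of vanishing Rabi coupling, where $2^k$ is optimal under natural conditions. At finite coupling we obtain exact and independent control of about $k^2/4$ orders, which is the best possible scaling. Two coupled states already suffice for an exactly pure five-body repulsion.
\end{abstract}

\maketitle

The energy of several atoms sharing a lattice site is not a sum over pairs, even if the microscopic forces are pairwise. Virtual transitions to excited orbitals generate three-body and higher terms \cite{Johnson}, which have been resolved in collapse-and-revival and spectroscopic experiments \cite{Will,Goban,Honda}. These terms normally accompany a larger two-body interaction. The opposite situation, in which atoms do not interact until $M$ of them meet, is of particular interest. A contact repulsion of this kind is the parent Hamiltonian of the Read-Rezayi state of level $M-1$ \cite{ReadRezayi}, and each $M\ge3$ gives a different type of non-Abelian anyons \cite{Nayak}.

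Dominant three-body forces have been proposed for polar molecules, spin-1 atoms, and modulated lattices \cite{Buchler,Mazza,Daley}. Kapit and Simon \cite{KapitSimon} obtained a $(k+1)$-body hard core from $k\le3$ qubits per site. The work closest to ours is by Petrov \cite{Petrov}. He showed that two Rabi-coupled hyperfine states give pure three- and four-body repulsions, and pointed out that spin frustration among $k$ states should give order $k+1$. Three-body terms have since been studied and observed in Rabi-coupled condensates \cite{Lavoine,Hammond,Tiengo}. In other settings, four- and five-spin couplings have been synthesized \cite{Luo,Zhang}, and the Fock states of a cavity can be shifted individually by driving an ancilla qubit with a separate tone for each photon number \cite{Wang}. For the on-site ground state of a Hamiltonian which is static in the rotating frame, we know of no improvement on the orders $4$ and $k+1$ of Ref.~\cite{Petrov}.

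In this paper we improve both within the same model (see Table~\ref{tab}). We show that (i) two states give an exactly pure five-body repulsion, (ii) at vanishing Rabi coupling $k$ states give every order up to $2^k$, and (iii) at finite coupling they give every order up to $\lfloor(k+2)^2/4\rfloor$ exactly, with independent control of all orders below this one. We also prove bounds showing in what sense (ii) and (iii) are optimal. The idea behind (ii) and (iii) is to let the atoms count themselves: differences of their populations act as the digits of the total atom number. Binary and two-digit encodings are known in optimization theory, where they reduce symmetric functions of $n$ bits to quadratic ones with $O(\log n)$ or $O(\sqrt n)$ auxiliary bits \cite{Boros}. We borrow these encodings. The difference is that we have no auxiliary variables, the occupations are unbounded, and a single added atom has to perform the whole carry operation.

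\begin{table}[b]
\caption{Order of the pure repulsion obtained with $k$ internal states.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$k$ & 2 & 3 & 4 & 5 & 6\\ \hline
Ref.~\cite{Petrov} & 4 & 4 & 5 & 6 & 7\\
This work, finite $\Omega$ & 5 & 6 & 9 & 12 & 16\\
This work, $\Omega\to0$ & 4 & 8 & 16 & 32 & 64
\end{tabular}
\end{ruledtabular}
\end{table}

As in Ref.~\cite{Petrov}, we use the rotating wave approximation, keep one orbital per site, and take the tunneling and the temperature to be small compared to the on-site spin gap. With $\hbar=1$ the on-site Hamiltonian is $H_0=Q+W$, where
\begin{align}
Q(\bm n)&=\sum_{\sigma=1}^k\epsilon_\sigma n_\sigma+\frac12\sum_{\sigma,\sigma'}g_{\sigma\sigma'}\,n_\sigma(n_{\sigma'}-\delta_{\sigma\sigma'}),\label{Q}\\
W&=-\frac12\sum_{\sigma\ne\sigma'}\Omega_{\sigma\sigma'}\,b^\dagger_\sigma b_{\sigma'}.\label{W}
\end{align}
Here $n_\sigma=b^\dagger_\sigma b_\sigma$, and $\epsilon_\sigma$, $g_{\sigma\sigma'}$, and $\Omega_{\sigma\sigma'}$ are the detunings, bare interaction shifts, and Rabi frequencies. Any real polynomial of degree at most two with $Q(\bm0)=0$ has the form (\ref{Q}). We denote by $w$ the operator norm of the matrix $\Omega_{\sigma\sigma'}/2$, so that $\|W\|\le Nw$ for $N=\sum_\sigma n_\sigma$ atoms.

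Let $E(N)$ be the $N$-atom ground-state energy. By adding a multiple of $N$ to $H_0$ we can set $E(1)=0$. The effective interactions $U_i$ are then defined by
\begin{equation}\label{E}
E(N)=\sum_{i=2}^N U_i\binom Ni .
\end{equation}
A {\it pure $M$-body repulsion} means that $E(N)=0$ for $N<M$ and $E(M)=U_M>0$. We call it {\it stable} if $E(N)>0$ for all $N\ge M$. All our constructions rest on the fact that $\binom y2=y(y-1)/2$ vanishes for $y=0,1$ and is at least $1$ for any other integer $y$, positive or negative.

We start with two states and write $\Omega_{12}=\Omega$. {\it For $k=2$, any set $U_2,\dots,U_5$ satisfying
\begin{equation}\label{half}
4U_3+4U_4+U_5>0
\end{equation}
is realized exactly with $\Omega\ne0$. In particular, there is a family of stable pure five-body repulsions with $g_{11}\approx g_{22}\approx-g_{12}\approx g$ and}
\begin{equation}\label{U5}
U_5=\frac{77}{45}\,\frac{\Omega^4}{g^3}\left[1+O(\Omega^2/g^2)\right].
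\end{equation}

To see this, consider first $Q=g\binom y2$ with $y=n_1-n_2$, and put $g=1$. At $\Omega=0$ the ground state has zero energy for every $N$. It has $y=y_N$, where $y_N=0$ for even $N$ and $y_N=1$ for odd $N$. Introduce $\lambda=\Omega^2/16$ and $J=N(N+2)$. At fixed $N$ the Hamiltonian is tridiagonal, and the squared matrix element between $y$ and $y+2$ is
\begin{equation}\label{link}
\Omega^2(n_1+1)n_2/4=\lambda[J+1-(y+1)^2].
\end{equation}
Moving away from $y_N$, the diagonal elements are $1,6,\dots$ on one side and $3,10,\dots$ on the other. Let $h_l$ be the squared element which connects the state of energy $l$ to its inner neighbor. According to Eq.~(\ref{link}), $(h_1,h_3,h_6,h_{10})/\lambda$ equals
\begin{equation}
\begin{cases}(J,\ J,\ J-8,\ J-8),&N\text{ even},\\
(J+1,\ J-3,\ J-3,\ J-15),&N\text{ odd}.\end{cases}
\end{equation}
In both cases $h_1+h_3/3=4\lambda J/3$. Fourth-order perturbation theory also gives the same result for both parities,
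\begin{align}
E(N)\simeq{}&-\Big(h_1+\frac{h_3}3\Big)\Big(1-h_1-\frac{h_3}9\Big)-\frac{h_1h_6}6-\frac{h_3h_{10}}{90}\nonumber\\
={}&-\frac43\lambda J+\frac{16}{135}\lambda^2J(11J+12),\label{pert}
\end{align}
with an error $O(\lambda^3)$. The formula holds for small $N$ as well, because terms involving nonexistent states vanish.

We now adjust the bare parameters by taking
\begin{equation}\label{Q2}
Q=\binom y2+\frac43\lambda J+\lambda^2(c_1N+c_2N^2+c_3y+c_4Ny),
\end{equation}
which is still of the form (\ref{Q}). The ground-state energy is a simple root of a characteristic polynomial whose coefficients are polynomials in $\lambda$ and $c_i$. Hence $E(N)/\lambda^2=\rho(N)+O(\lambda)$ is analytic in these variables near $\lambda=0$, with
\begin{align}
\rho(N)={}&\frac{16}{135}J(11J+12)\nonumber\\
&+c_1N+c_2N^2+(c_3+c_4N)y_N .
\end{align}
Let $T$ be the shift $N\to N+1$ and $D=(T-1)^3(T+1)^2$. This operator annihilates $N$, $N^2$, $y_N$, and $Ny_N$, whereas
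\begin{align}
D\rho(N)&=\frac{176}{135}(96N+336),\label{Drho}\\
DE(0)&=4U_3+4U_4+U_5 .
\end{align}

Given target energies $e(N)$ with $e(0)=e(1)=0$ and $De(0)>0$, we solve the five equations
\begin{equation}\label{five}
E(N)/\lambda^2=\kappa\,e(N),\qquad N=1,\dots,5,
\end{equation}
for $c_1,\dots,c_4$ and $\kappa$. At $\lambda=0$ this system is linear and nonsingular. Indeed, applying $D$ to its homogeneous version gives $\kappa=0$, after which $N=2,4$ give $c_1=c_2=0$ and $N=1,3$ give $c_3=c_4=0$. The solution has $\kappa=D\rho(0)/De(0)>0$, and by the implicit function theorem it continues to small $\lambda>0$. Multiplying $H_0$ by $g=1/(\kappa\lambda^2)$ we obtain exactly $E(N)=e(N)$ for $N\le5$. This proves the statement about (\ref{half}). In the pure five-body case $U_5/g=\lambda^2[D\rho(0)+O(\lambda)]$, which is Eq.~(\ref{U5}).

It remains to prove stability. In the pure case $\rho(N)=0$ for $N\le4$, and therefore
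\begin{equation}
\sum_N\rho(N)z^N=\frac{z^5\sum_ND\rho(N)z^N}{(1-z)(1-z^2)^2}.
\end{equation}
By Eq.~(\ref{Drho}) we have $\rho(N)>0$ for all $N\ge5$. This settles any finite range of $N$ for small enough $\lambda$.

For large $N$ we need a uniform bound. We eliminate the states of the tridiagonal matrix one by one, starting from both ends. Each pivot is the diagonal element minus the squared coupling divided by the preceding pivot, and the last pivot receives such a term from each side. If all other pivots are positive, the lowest eigenvalue has the sign of the last one. Apply this to $\binom y2+W+\theta$, where
\begin{equation}
\eta=\lambda J,\qquad \theta=\frac{4\eta}3-\frac{\eta^2}{2+3\eta}\ge\eta .
\end{equation}
For $N\ge1$ all squared couplings are at most $4\eta/3$. By induction, all states with $\binom y2\ge6$ have pivots of at least $6$. The two neighbors of $y_N$ then have pivots of at least $1+\eta/2$ and $3$. Since $h_1\ge\eta$, the last pivot is at least
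\begin{equation}
\theta-\frac{h_1}{1+\eta/2}-\frac{h_3}3\ge\frac{\eta^2}{2+\eta}-\frac{\eta^2}{2+3\eta}>0 .
\end{equation}
Thus $\binom y2+W>-\theta$. Because $|y|\le N$, the last term of Eq.~(\ref{Q2}) is at most $C\lambda^2J$ in modulus, where $C$ bounds $\sum_i|c_i|$ for small $\lambda$. We arrive at
\begin{equation}
E(N)\ge\lambda^2J\left[\frac J{2+3\lambda J}-C\right],
\end{equation}
which is positive for all $J\ge4C$ once $\lambda<1/(6C)$. This completes the proof.

The five-body repulsion is not confined to small $\Omega$. In units of $\epsilon_2$, take
\begin{gather}
\epsilon_1=r,\quad\Omega=2\sqrt r,\quad g_{11}=2ra,\quad g_{22}=2a',\nonumber\\
g_{12}=-u-ru',\quad u=\frac a{1+a},\quad u'=\frac{a'}{1+a'},\label{param}
\end{gather}
with $r,a,a'>0$. The pivot test gives $E(1)=E(2)=0$ identically. For $N\ge3$ the outermost pivots are positive, and the next ones are $(N-1)p_N$ and $(N-1)p'_N$, where
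\begin{align}
p_N&=r[(N-2)a+1-u']-\frac{(N-2)au}{1+(N-1)a},\nonumber\\
p'_N&=(N-2)a'+1-u-\frac{r(N-2)a'u'}{1+(N-1)a'} .
\end{align}
Provided these are positive, the conditions $E(3)=0$ and $E(4)=0$ read
\begin{gather}
p_3p'_3=r,\label{N3}\\
F\equiv r(1+a-2u')+1+a'-2u-\frac r{p_4}-\frac r{p'_4}=0.\label{N4}
\end{gather}
Similarly, $E(5)>0$ if $R>0$ and $RR'>9r$, where
\begin{align}
R&=3r(1+2a-2u')+2(1+a'-3u)-2r/p_5,\nonumber\\
R'&=3(1+2a'-2u)+2r(1+a-3u')-2r/p'_5 .
\end{align}

For concreteness, set $a=3$ and consider the rectangle $0.404\le a'\le0.405$, $0.148\le r\le0.149$. The following numbers are obtained by direct substitution. Throughout the rectangle $p_N,p'_N>0.2$ for $N=3,4,5$, and $R>0.83$, $R'>1.64$, so that $RR'>1.36>9r$. On the edge $r=0.148$ we have $p_3p_3'<0.228\times0.646<r$. On the edge $r=0.149$ we have $p_3p_3'>0.2316\times0.644>r$. Equation~(\ref{N3}), being quadratic in $r$, thus has a unique root $r(a')$ between these edges, and this root is continuous in $a'$. Its end values are $r(0.404)=0.148775$ and $r(0.405)=0.148648$, at which $F=-4.3\times10^{-4}$ and $F=+1.5\times10^{-4}$, respectively. Hence there is a point in between with exactly $U_2=U_3=U_4=0$ and $U_5>0$. It lies at $a'\approx0.40475$, $r\approx0.14868$, where in units of $g_{11}$
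\begin{gather}
g_{22}\approx0.907,\quad g_{12}\approx-0.889,\quad\Omega\approx0.864,\nonumber\\
\epsilon_2-\epsilon_1\approx0.954,\quad U_5\approx0.031 .\label{point}
\end{gather}
Since $g_{11}g_{22}>g_{12}^2$, the energy grows as $N^2$ at large $N$. For $g_{11}=2\pi\times3$\,kHz, about the largest shift in the main example of Ref.~\cite{Petrov}, one has $U_5\approx2\pi\times90$\,Hz.

The ratios (\ref{point}) are not those of the $^{39}$K states considered in Ref.~\cite{Petrov}. There $g_{22}/g_{12}\approx-0.6$, $g_{12}\approx-2\pi\times0.91$\,kHz, and $g_{11}$ is Feshbach tunable. This case corresponds to $a\approx1/3$, for which Eqs.~(\ref{N3}) and (\ref{N4}) give $a'\approx0.099$, $r\approx0.89$, and $g_{11}\approx1.8|g_{12}|$. The five-body term is again repulsive, but we estimate it at only $2\pi\times2$\,Hz.

We now increase the number of states. {\it At $\Omega=0$, a stable pure $M$-body repulsion with $U_M=g$ can be realized for any $M\ge2$ with $k=\lceil\log_2M\rceil$ states and $|g_{\sigma\sigma'}|\le kg$.}

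The mechanism is simplest for $M=2^k$. Take
\begin{equation}\label{counter}
Q=g\sum_{j=1}^k\binom{y_j}2,\qquad y_j=n_j-\sum_{i>j}n_i ,
\end{equation}
which corresponds to
\begin{equation}
\epsilon_\sigma=(\sigma-1)g,\quad g_{\sigma\sigma}=\sigma g,\quad g_{\sigma\sigma'}=(\sigma-2)g
\end{equation}
for $\sigma<\sigma'$. Since $2^{i-1}-\sum_{j<i}2^{j-1}=1$, we have the identity
\begin{equation}\label{binary}
N=\sum_{j=1}^k2^{j-1}y_j .
\end{equation}
The energy vanishes if all $y_j\in\{0,1\}$ and is at least $g$ otherwise. Every such string of bits is physical, because $n_j=y_j+\sum_{i>j}n_i\ge0$. For each $N<2^k$ there is thus exactly one zero-energy state, and its $y_j$ are the binary digits of $N$. For $N\ge2^k$ there is none. The state with $y_1=2$ and all other $y_j=1$ shows that $U_M=g$.

Adding an atom in state $\sigma$ raises $y_\sigma$ by one and lowers all preceding digits by one, which is precisely a binary carry. The zero-energy states therefore form a {\it chain}, in the sense that each is obtained from the previous one by adding one atom. For $k=3$ the chain of occupations $n_1n_2n_3$ is
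\begin{equation}
000,\ 100,\ 110,\ 210,\ 211,\ 311,\ 321,\ 421,
\end{equation}
and only the eighth atom is frustrated.

For $2^{k-1}<M<2^k$, let $\mu=M-2^{k-1}$ and write $\mu-1=\sum_{j<k}2^{j-1}d_j$ with $d_j\in\{0,1\}$. In Eq.~(\ref{counter}) we now use $y_k=n_k$ and
\begin{equation}
y_j=n_j-\sum_{j<i<k}n_i-d_jn_k,\qquad j<k .
\end{equation}
Then $N=\sum_{j<k}2^{j-1}y_j+\mu y_k$. The bit strings are again physical, they cover exactly $N=0,\dots,M-1$, and $U_M=g$ as before. They also contain a chain: count up to $N=2^{k-1}-1$ with $n_k=0$, add one atom in state $k$, which resets $y_j$ to $1-d_j$, and continue counting. The bound $|g_{\sigma\sigma'}|\le kg$ follows because all coefficients of the $y_j$ are $0$ or $\pm1$.

In this version some of the zero-energy levels are doubly degenerate. The degeneracy can be avoided with at most $2\log_2M$ states. Suppose that the zeros of $Q$ form a single chain of length $M$, described by bits $y_j$ which vanish together only in the vacuum. Introduce one more state with occupation $n_0$, and let $N'$ count the atoms in the old states. Adding $g\binom{n_0-N'}2$ to $Q$, with the new bit $n_0-N'$, gives a single chain of length $2M$. Adding instead $g\binom{n_0}2+g\sum_j\binom{n_0-y_j}2$, with the new bit $n_0$, leaves the vacuum and the old chain with $n_0=1$, so the length becomes $M+1$. Starting from $k=0$ and $M=1$, at most two such steps per binary digit after the leading one lead to any $M$.

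One cannot do better than $2^k$ in the following sense. {\it At $\Omega=0$ a stable pure $M$-body repulsion has $M\le2^k$ if the matrix $g_{\sigma\sigma'}$ is positive definite, or if its zero-energy states contain a chain from $N=0$ to $M-1$.} Our construction has both properties. For nondegenerate ground states, the second one is what allows single atoms to tunnel within the low-energy manifold.

Indeed, we can adapt the parity argument used to count the vertices of Delaunay polytopes \cite{Deza}. Choose a zero-energy Fock state for each $N<M$, along the chain if there is one. If $M>2^k$, two of them have the same parities of all occupations. Write them as $\bm n$ and $\bm n+2\bm v$, where $\bm v$ is an integer vector with a positive sum of components. Then
\begin{equation}
Q(\bm n+j\bm v)=\gamma j(j-2),\qquad\gamma=\frac12\sum_{\sigma,\sigma'}g_{\sigma\sigma'}v_\sigma v_{\sigma'} .
\end{equation}
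The midpoint $j=1$ is a physical state with nonnegative energy, so $\gamma\le0$. This is impossible for a positive definite $g_{\sigma\sigma'}$. In the case of a chain all $v_\sigma\ge0$. Every $j\ge2$ then gives a physical state with $Q\le0$, which contradicts stability.

A weak Rabi coupling affects the counter (\ref{counter}) only in second order. Let $Mw\le g/4$. For $N<M$ we split a normalized state into its zero-energy component and a remainder of norm $\xi$. As $W$ has no diagonal elements, the energy is at least $(g-Nw)\xi^2-2Nw\xi$, whence
\begin{equation}\label{resid}
-2N^2w^2/g\le E(N)\le0 .
\end{equation}
For $N\ge M$, Eq.~(\ref{binary}) and $y\le1+\binom y2$ give $N\le2MQ/g$, so that $E(N)\ge g-2Mw\ge g/2$.

The residual energies can be removed altogether if we use more states. {\it Let $A,B\ge2$ be integers, $k=A+B-2$, and $L=AB-1$. Prescribe any Rabi frequencies and any real energies $\bm e=(e_1,\dots,e_L)$, and let $g>0$ satisfy
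\begin{equation}\label{gcond}
g\ge8X,\qquad X=|\bm e|+L^{3/2}w ,
\end{equation}
where $|\cdot|$ is the Euclidean norm. Then there are detunings and interaction shifts $|g_{\sigma\sigma'}|\le9g/2$ for which $E(N)=e_N$ for all $1\le N\le L$. All excited levels at these $N$, and all levels at $N>L$, have energy at least $g/2$.}

This time we write $N$ with two digits. Denote the occupations by $n_1,\dots,n_{A-1}$ and $m_1,\dots,m_{B-1}$, and let $m=m_1+\dots+m_{B-1}$. With the conventions $n_0=m+1$, $n_A=m$, $m_0=1$, and $m_B=0$, define
\begin{equation}
y_i=n_i-n_{i+1},\qquad z_j=m_j-m_{j+1}
\end{equation}
for $0\le i<A$ and $0\le j<B$. Telescoping gives $\sum_iy_i=\sum_jz_j=1$ and
\begin{equation}\label{digits}
N=\sum_iiy_i+A\sum_jjz_j .
\end{equation}
The nonnegative integer
\begin{equation}
P=\sum_i\binom{y_i}2+\sum_j\binom{z_j}2=\frac{|\bm y|^2+|\bm z|^2}2-1
\end{equation}
vanishes if and only if a single $y_i$ and a single $z_j$ equal one and the rest are zero. In this state $m_l=1$ for $l\le j$ and $m_l=0$ otherwise, while $n_l=j+1$ for $l\le i$ and $n_l=j$ otherwise. It is physical and contains $N=i+Aj$ atoms. There is thus exactly one zero of $P$ for each $N\le L$ and none for $N>L$. We take
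\begin{equation}\label{Q3}
Q=gP+\sum_{i,j}x_{i+Aj}\,y_iz_j,\qquad x_0=0 .
\end{equation}
This polynomial is quadratic, vanishes in the vacuum, and equals $x_N$ at the $N$-atom zero of $P$.

Restrict $\bm x$ to the box $|x_N-e_N|\le Nw$, in which $|\bm x|\le X$, and consider a state with $P\ge1$. By the Cauchy-Schwarz inequality the sum in Eq.~(\ref{Q3}) is at most $X|\bm y||\bm z|\le X(P+1)\le2XP$ in modulus. Next, $|y|\le\binom y2$ for negative integers, so the positive $y_i$ add up to at most $1+P$, and so do the positive $z_j$. Equation~(\ref{digits}) then gives $N\le L(1+P)\le2LP$. As $Lw\le X$, every such state obeys
\begin{equation}\label{gap}
Q-Nw\ge(g-4X)P\ge g/2 .
\end{equation}
Since $|x_N|\le g/8$, the minimum of $Q$ at $N\le L$ is $x_N$. Adding $W$ shifts each ordered eigenvalue by at most $Nw$. All other levels therefore stay at or above $g/2$, and $|E(N)-x_N|\le Nw$. Consequently, the continuous map
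\begin{equation}
x_N\mapsto e_N+x_N-E(N)
\end{equation}
sends the box into itself. By Brouwer's theorem it has a fixed point, at which $E(N)=e_N$ exactly. Finally, the $g_{\sigma\sigma'}$ are the second derivatives of $Q$. Each occupation enters at most two $y_i$ and two $z_j$, with coefficients $\pm1$, so $|g_{\sigma\sigma'}|\le4g+4X\le9g/2$.

For $\bm e=0$ we obtain a stable pure repulsion of order $AB$, which can be as high as $\lfloor(k+2)^2/4\rfloor$. Its strength is at least one ninth of the largest bare shift, whatever the order. Any lower order $M$ follows by choosing $e_N=0$ for $N<M$ and $e_N>0$ otherwise. By Eq.~(\ref{E}), a general $\bm e$ gives arbitrary $U_2,\dots,U_L$. For $L\ge3$, the smallest number of states $k_L$ which allows for such independent control satisfies
\begin{equation}
\sqrt{2L/3}-\frac16\le k_L\le\big\lceil2\sqrt{L+1}\,\big\rceil-2 .
\end{equation}
For the lower bound, note that $H_0$ depends linearly on $k(3k+1)/2$ real parameters, allowing for complex $\Omega_{\sigma\sigma'}$. The energies $E(1),\dots,E(L)$ are Lipschitz functions of these parameters. They can fill an open set only if $L\le k(3k+1)/2$.

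Parameter counting does not limit the order of a {\it pure} repulsion, as the counter (\ref{counter}) shows. The five-body case shows that the bound $2^k$ does not extend to finite $\Omega$ either. Nevertheless, {\it no fixed number of states gives pure repulsions of all orders.} Indeed, the determinant $\mathcal D_N$ of $H_0$ in the $N$-atom sector is a polynomial in the parameters. By Hilbert's basis theorem there is an $N_0(k)$ such that $\mathcal D_1,\dots,\mathcal D_{N_0}$ generate an ideal containing all $\mathcal D_N$. If $E(N)=0$ for $N\le N_0$, then all $\mathcal D_N$ vanish and $E(N)\le0$ for every $N$. Hence $M\le N_0(k)$. We have not determined the highest order attainable at finite $\Omega$, even for $k=2$.

Two practical points deserve comment. The first is that we treat the $g_{\sigma\sigma'}$ as adjustable. For $k\ge3$ this requires more control than one magnetic Feshbach resonance provides, and we have not identified an atom with suitable scattering lengths.

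The second point concerns tunneling. Let $f_\sigma(N)$ be the matrix element of $b_\sigma$ between the ground states with $N$ and $N-1$ atoms. To first order in the bare amplitudes $t_{\sigma\sigma'}$, the hop $(N-1,N')\to(N,N'-1)$ has the amplitude $\sum_{\sigma,\sigma'}t_{\sigma\sigma'}f^*_\sigma(N)f_{\sigma'}(N')$. If the Rabi frequencies are nonnegative and connect all states, the Perron-Frobenius theorem gives $f_\sigma(N)>0$. Ordinary state-conserving tunneling then allows all hops, and at the point (\ref{point}) no small parameter suppresses them.

In the two counting schemes, however, the ground states are close to Fock states, and many of these amplitudes vanish as $w/g\to0$. One should then use tunneling which changes the internal state, as in Ref.~\cite{KapitSimon}. For atoms it can be laser assisted \cite{Jaksch}. In the counter (\ref{counter}), the $N$th atom enters the state $\sigma$ given by the lowest nonzero binary digit of $N$, and the resulting occupation satisfies $N=2^{\sigma-1}(2n_\sigma-1)$. The choice $t_{\sigma\sigma'}=t\,2^{(\sigma+\sigma'-2)/2}$ thus gives the amplitude $tf(N)f(N')$ with
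\begin{equation}
N/2<f(N)^2=(N+2^{\sigma-1})/2\le N .
\end{equation}
Every hop below the threshold is then within a factor of two of its value $t\sqrt{NN'}$ for free bosons.

Finally, these interactions have a simple signature. In the atomic limit the Mott gap at filling $n$ is $E(n+1)+E(n-1)-2E(n)$. For a pure $M$-body repulsion it vanishes for $1\le n\le M-2$ and equals $U_M$ at $n=M-1$. The first gap thus opens at $n=4$ in the two-state scheme and at $n=7$ in the three-state counter. Our results also show that the on-site interaction needed for the Read-Rezayi state of level $\ell$ requires only of order $\log_2\ell$ internal states. Whether these phases survive the occupation dependence of the hopping is a many-body question which we leave open.

\end{document}
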